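\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fN}{\mathfrak N}

\title{\bf Normalized blowing-ups of double covers of regular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

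\begin{abstract}
Let $Y$ be a normal double cover of an excellent regular surface. Q.~Liu
showed that the normalized blowing-up of $Y$ at a singular point is a double
cover of the blown-up base, and found its equations and its discriminant.
We give a short proof of this theorem which makes no distinction between
characteristics and is valid in any dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Lipman \cite{Lip}, an excellent normal surface becomes regular
after finitely many \emph{normalized blowing-ups}, each of which blows up a
singular point and normalizes the result. The normalization is the step that is
hard to write down. For the following class of surfaces, Liu \cite{Liu}
obtained it in closed form.

\begin{definition}
A \emph{normal double cover} of an integral noetherian regular scheme $Z$ is a
finite flat morphism $\psi:Y\to Z$ of degree $2$ whose source is integral and
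normal.
\end{definition}

Near a point $q\in Z$, such a cover has an equation $y^2+ay+b=0$. Choose it so
that $\min\{2\ord_q(a),\ord_q(b)\}$ takes its largest value $\lambda_q(Y)$, and
let $r$ be the integer part of $\lambda_q(Y)/2$. Suppose that $Y$ has a singular
point above $q$. The main result of \cite{Liu} (Theorem 3.4, with the equations
of Proposition 3.3) says that the normalized blowing-up of this point is a
normal double cover of the blowing-up of $Z$ at $q$. On the chart where $s=0$
is the exceptional divisor, its equation is
\begin{equation}\label{eq:chart}
y_1^2+(a/s^r)\,y_1+b/s^{2r}=0,\qquad y_1=y/s^r .
\end{equation}
Hence Lipman's whole sequence lies over a sequence of point blowing-ups of $Z$.
The purpose of this note is to prove this result more simply
(Theorem~\ref{main}).
\medskip

For complex surfaces the construction is the canonical resolution of Horikawa
\cite{Hor}. Over an algebraically closed field of characteristic $2$, it is
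studied in \cite{Lie}, Appendix A, in \cite{GSZ}, \S~6, and in \cite{Con},
\S~2, where the lack of a description of the integers $r$ is pointed out.
To our knowledge, the only earlier proof of the general statement is that of
\cite{Liu}. There, Serre's criterion reduces the normality of
\eqref{eq:chart} to the generic point of the exceptional divisor. One then
goes through a list of quadratic algebras over a discrete valuation ring, and
in residue characteristic $2$ one appeals to the algorithm computing
$\lambda_q(Y)$. The inequalities $2\le\lambda_q(Y)<\infty$ are also proved by
cases on the characteristic, the second one by passing to the completion.

We use none of these steps, and compute the integral closure directly. An
integral element not accounted for by \eqref{eq:chart} would make
$(y-c)/s^{r+1}$ integral along the exceptional divisor for some \emph{rational}
function $c$. The initial form of $c$ is then a root of a monic polynomial over
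a polynomial ring, so it is a polynomial. Thus $c$ can be replaced by a
\emph{regular} function, against the choice of $y$. The argument does not see
the characteristic, the parity of $\lambda_q(Y)$, the separability of the cover
or the dimension of $Z$.
\medskip

Several ingredients are borrowed. The relation $\n^2=\m\n$ in the proof of
Theorem~\ref{main} is in \cite{Liu}. So is the use of the normality of a
polynomial ring, which serves there, in one of the cases, to extract the square
root of an initial form. Our Lemma~\ref{translate} is a version of that step
which makes the division into cases unnecessary. Improving an equation by
translating $y$ goes back to Hironaka \cite{Hir}; see \cite{CP} for a treatment
without completion. The point of view of \eqref{eq:dictionary} below is that of
Hickel's formula for the asymptotic Samuel function, and of the Samuel slope,
for which we refer to \cite{BEG} (in equal characteristic).
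\medskip

In \S~\ref{sect:mult} we express $\lambda_q(Y)$ in terms of integral dependence
and bound it. The integral closure is computed in \S~\ref{sect:closure} and the
theorem is deduced in \S~\ref{sect:main}.

Throughout, $Z$ is an \emph{integral noetherian excellent regular scheme} of
any dimension. Besides elementary commutative algebra and the universal
property of blowing-up, we use the following standard facts (see \cite{LB},
\S\S~8.1 and 8.2).
\begin{enumerate}[\rm (a)]
\item The blowing-up of a domain $R$ along an ideal $I$ is covered by the charts
$\Spec R[I/s]$, where $s$ runs through a set of non-zero generators of $I$.
This chart is the locus where $s$ generates the inverse image of $I$.
\item The blowing-up of $Z$ at a closed point (other than its generic point)
is again integral, noetherian, excellent and regular.
\item A domain of finite type over an excellent ring has finite integral
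closure in every finite extension of its field of fractions.
\end{enumerate}

\section{The multiplicity and integral dependence}\label{sect:mult}

\subsection{Notation and definition}\label{sect:notation}

Let $A$ be an excellent regular domain, $K=\Frac(A)$, and let $\m\ne0$ be a
maximal ideal. The graded ring $\Gr_\m(A)=\bigoplus_{n\ge0}\m^n/\m^{n+1}$ is a
polynomial ring over $A/\m$. Therefore $\ord(g)=\sup\{n : g\in\m^n\}$ extends to
a discrete valuation of $K$, whose ring we call $V$. Fix $s\in\m\setminus\m^2$
and put $A_1=A[\m/s]=\bigcup_n s^{-n}\m^n$. For $g\in A$, the fraction $g/s^n$
lies in $V$ exactly when $g\in\m^n$. Thus
\begin{equation}\label{eq:intersection}
A_1=A[1/s]\cap V .
\end{equation}

Let $B\supset A$ be an integrally closed domain of the form $B=A\oplus Ay$, with
field of fractions $L=K\oplus Ky$. We call any such $y$ a \emph{generator}. If
$y^2+ay+b=0$ is its equation over $A$, put
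\[
\lambda(y)=\min\{2\ord(a),\ord(b)\}.
\]
The minimal polynomial of $y/s^n$ over $K$ is $T^2+(a/s^n)T+b/s^{2n}$. As $V$ is
integrally closed, we have for all $n\ge 0$
\begin{equation}\label{eq:dictionary}
\lambda(y)\ge 2n\quad\Longleftrightarrow\quad y/s^n\text{ is integral over }V,
\end{equation}
and $y/s^n$ is then integral over $A_1$ by \eqref{eq:intersection}.

Now let $\psi:Y\to Z$ be a normal double cover. By Nakayama's lemma,
$\psi_*\cO_Y$ has local bases of the form $1,y$, so the above applies locally
on $Z$.

\begin{definition}[\cite{Liu}, Definitions 2.3 and 2.14]
For a closed point $q\in Z$, the \emph{multiplicity} $\lambda_q(Y)$ is the
supremum of $\lambda(y)$ over the generators $y$ of $B=(\psi_*\cO_Y)_q$ over
$A=\cO_{Z,q}$. The \emph{discriminant ideal} $\Delta_{Y/Z}\subset\cO_Z$ is
generated locally by $a^2-4b$.
\end{definition}

\subsection{The multiplicity at a singular point}

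\begin{lemma}\label{bounds}
Let $p\in Y$ be a singular closed point and $q=\psi(p)$. Then
$2\le\lambda_q(Y)<\infty$.
\end{lemma}

\begin{proof}
Let $A=\cO_{Z,q}$ and $B=A[y]=A[T]/(f)$, with $f=T^2+aT+b$. The point $p$
corresponds to a maximal ideal $\fN=(\m,g)$ of $A[T]$, where $g$ is monic and
irreducible modulo $\m$. Since $A[T]$ is regular and $p$ is singular,
$f\in\fN^2$. Hence $g^2$ divides $f$ modulo $\m$, and $\deg g=1$. After a
translation of $y$ we have $g=T$. Then $f\in(\m,T)^2$ means that $a\in\m$ and
$b\in\m^2$, so $\lambda(y)\ge2$.

By (c), the integral closure of $A_1$ in $L$ is a finite $A_1$-module, so it is
contained in $K\oplus s^{-N}Vy$ for some $N$. Every generator has the form
$uy+c$ with $u\in A^*$ and $c\in A$. If $\lambda(uy+c)\ge 2n$, then
$(uy+c)/s^n$ is integral over $A_1$, whence $n\le N$.
\end{proof}

\section{The normalized blowing-up of a double cover}

\subsection{Integral closure on a chart}\label{sect:closure}

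The notation is that of \S~\ref{sect:notation}. The next lemma says that
translating $y$ by elements of $K$ achieves no more than translating it by
elements of $A$.

\begin{lemma}\label{translate}
Let $r\ge0$ be an integer with $\lambda(y)\ge 2r$. If $(y-c)/s^{r+1}$ is
integral over $V$ for some $c\in K$, then $(y-c_0)/s^{r+1}$ is integral over $V$
for some $c_0\in A$.
\end{lemma}

\begin{proof}
Both $y/s^r$ and $(y-c)/s^r$ are integral over $V$, so $\ord(c)\ge r$. Write
$c=g/h$ with $h\in\m^e\setminus\m^{e+1}$ and $g\in\m^{e+r}$. The norm of $y-c$ is
$c^2+ac+b$, and it has order at least $2r+2$. Multiplying it by $h^2$, we find
\[
\bar g^2+\bar a\,\bar g\,\bar h+\bar b\,\bar h^2=0\quad\text{in }\Gr_\m(A),
\]
where $\bar g,\bar h,\bar a,\bar b$ are the classes of $g,h,a,b$ in degrees
$e+r$, $e$, $r$, $2r$, and $\bar h\ne0$. So $\bar g/\bar h$ is integral over the
polynomial ring $\Gr_\m(A)$, and therefore belongs to it. Being homogeneous of
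degree $r$, it is the class of some $c_0\in\m^r$. Then $g-c_0h\in\m^{e+r+1}$,
that is, $(c-c_0)/s^{r+1}\in V$. Adding this element to $(y-c)/s^{r+1}$ gives
the result.
\end{proof}

\begin{proposition}\label{closure}
Suppose that $\lambda(y-c)\le\lambda(y)$ for all $c\in A$. Let
$r=[\lambda(y)/2]$ and $y_1=y/s^r$. Then the integral closure of $A_1$ in $L$ is
$A_1\oplus A_1y_1$.
\end{proposition}

\begin{proof}
We know that $y_1$ is integral over $A_1$. Conversely, let $x=\alpha+\beta y_1$,
with $\alpha,\beta\in K$, be integral over $A_1$. The ring $B[1/s]$ contains
$A_1$ and is integrally closed, so it contains $x$. Thus
$\alpha,\beta\in A[1/s]$, and by \eqref{eq:intersection} it remains to see that
$\alpha,\beta\in V$.

If $\beta\notin V$, then $1/(s\beta)\in V$, and
\[
\frac{x}{s\beta}=\frac{y+s^r\alpha/\beta}{s^{r+1}}
\]
is integral over $V$. Lemma~\ref{translate} and \eqref{eq:dictionary} give
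$c_0\in A$ with $\lambda(y-c_0)\ge 2r+2>\lambda(y)$, a contradiction. So
$\beta\in V$. Then $\alpha=x-\beta y_1\in K$ is integral over $V$, and lies in
$V$ too.
\end{proof}

\subsection{Sequences of normalized blowing-ups}\label{sect:main}

The singular points of a normal surface are closed. So for $\dim Z=2$, the
statement below is \cite{Liu}, Theorem 3.4, together with the local equations.

\begin{theorem}\label{main}
Let $\psi:Y\to Z$ be a normal double cover of an integral noetherian excellent
regular scheme.
\begin{enumerate}[\rm (1)]
\item Let $Y'\to Y$ be the blowing-up of a singular closed point $p_0$, with
normalization $\tilde Y$. Let $Z'\to Z$ be the blowing-up of $q_0=\psi(p_0)$,
with exceptional divisor $E$. There is a unique morphism $Y'\to Z'$ making the
square in
\[
\xymatrix{
\tilde Y\ar[r]\ar[rd]_{\phi} & Y'\ar[r]\ar[d] & Y\ar[d]^{\psi}\\
 & Z'\ar[r] & Z
}
\]
commute, and the composite $\phi$ is a normal double cover. Let
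$r=[\lambda_{q_0}(Y)/2]$. For any generator $y$ at $q_0$ with
$\lambda(y)=\lambda_{q_0}(Y)$, the cover $\phi$ is given near $E$ by the
equations \eqref{eq:chart}. Moreover
\[
\Delta_{\tilde Y/Z'}=\cO_{Z'}(2rE)\otimes_{\cO_Z}\Delta_{Y/Z}.
\]
\item Put $Y_0=Y$, $Z_0=Z$, $\psi_0=\psi$. For $0\le i<n$, let $Y_{i+1}\to Y_i$
be the normalized blowing-up of a singular closed point $p_i$. Then there are
normal double covers $\psi_i$ forming a commutative diagram
\[
\xymatrix{
Y_n\ar[r]\ar[d]^{\psi_n} & \cdots\ar[r] & Y_1\ar[r]\ar[d]^{\psi_1}
 & Y_0\ar[d]^{\psi_0}\\
Z_n\ar[r] & \cdots\ar[r] & Z_1\ar[r] & Z_0
}
\]
in which $Z_{i+1}\to Z_i$ is the blowing-up of the point $\psi_i(p_i)$.
\item If $\psi$ is generically \'etale, then $G=\mathrm{Gal}(K(Y)/K(Z))$ acts on
every $Y_i$, with quotient $Z_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{bounds}, a generator $y$ at $q_0$ with
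$\lambda(y)=\lambda_{q_0}(Y)$ exists, and $r\ge1$. Above $Z\setminus\{q_0\}$
neither $Y$ nor $Z$ is modified. We may therefore shrink $Z$ around $q_0$ and
assume that $Z=\Spec A$ and $Y=\Spec B$ with $B=A\oplus Ay$. Let $\m\subset A$
and $\n\subset B$ be the ideals of $q_0$ and $p_0$.

As $a\in\m$ and $b\in\m^2$, we have $\n=\m B+yB$ and $y^2=-ay-b\in\m\n$. Hence
$\n^2=\m\n$. Cancelling the invertible ideal $\n\cO_{Y'}$ gives
$\n\cO_{Y'}=\m\cO_{Y'}$, and the universal property of $Z'$ provides the unique
morphism $Y'\to Z'$.

The elements $s\in\m\setminus\m^2$ generate $\m$, so the corresponding charts
$\Spec A_1$ cover $Z'$. By (a) and the equality $\n\cO_{Y'}=\m\cO_{Y'}$, the
preimage of such a chart in $Y'$ is the spectrum of $B[\n/s]=A_1[y/s]$. Since
$r\ge1$, this ring is integral over $A_1$. Its normalization is thus the
integral closure of $A_1$ in $L$, which is $A_1\oplus A_1y_1$ by
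Proposition~\ref{closure}. So $\phi$ is finite and flat of degree $2$, with
equation \eqref{eq:chart}. The discriminant of this equation is
$s^{-2r}(a^2-4b)$, and $s$ is an equation of $E$ on the chart. This is the
formula for $\Delta_{\tilde Y/Z'}$.

(2) By (1) and (b), the cover $\phi$ satisfies the same hypotheses as $\psi$,
and we conclude by induction on $n$.

(3) Let $\Spec R\subset Z_i$ be a non-empty affine open subset, with preimage
$\Spec R'\subset Y_i$. Since $\psi_i$ is finite and $Y_i$ is normal, $R'$ is the
integral closure of $R$ in $K(Y)$. Hence $R'$ is stable under $G$, and
$R'^{\,G}=R'\cap K(Z)=R$ because $R$ is normal. These actions all come from the
action on $K(Y)$, so they glue.
\end{proof}

\begin{remark}
The only property of $\m$ used in \S~\ref{sect:closure} is that $\Gr_\m(A)$ is an
integrally closed domain. It is shared by every prime ideal $\p\ne0$ such that
$A/\p$ is regular, since $\Gr_\p(A)$ is then the symmetric algebra of a
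projective $A/\p$-module. So Proposition~\ref{closure}, with orders taken along
$\p$, also gives the normalization in $L$ of the blowing-up of $\Spec A$ along
any integral regular center.
\end{remark}

\begin{example}
Let $A$ be the localization of $\mathbb Z[x]$ at $(2,x)$, and let $B=A[y]$ with
$y^2=x^2+x^5+32$. This ring is normal, because the right-hand side is
square-free and $B/2B$ is a domain. Here $\lambda(y)=2$, but $z=y-x$ satisfies
\[
z^2+2xz-x^5-32=0,
\]
so $\lambda(z)=4$. No generator does better, since the discriminant
$4(x^2+x^5+32)$ has order $4$. Thus $r=2$. On the chart $s=x$, with $t=2/x$ and
$z_1=z/x^2$, the normalized blowing-up is
\[
z_1^2+tz_1-x(1+t^5)=0 .
\]
\end{example}

\end{document}
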